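\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Deterministic Regenerating Codes Approaching\\ the Entire Cut-Set Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regenerating codes trade storage against repair bandwidth along the cut-set curve. Exact repair cannot reach the whole curve, and for general parameters functional repair has reached it only by random coding or by an exponential-time search. We construct deterministic polynomial-time codes that come within any $\varepsilon>0$ of every point of the curve, for all $(n,k,d)$ and for adversarially chosen failures and helpers. The codes support infinitely many repairs, provided that no node survives more than $L$ of them. The node size and the running time are polynomial in the system parameters, $1/\varepsilon$ and $\log L$, so $L$ may be exponentially large. The same construction approaches the minimum cut of any repair policy whose helpers jointly hold the file, including joint repair of failures in different racks. Finally, for lazy repair from few helper racks, we approach the whole tradeoff of rack-aware regenerating codes with multiple erasure tolerance, for which explicit codes had been given at the two endpoints.
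\end{abstract}

\section{Introduction}\label{sec:intro}
A distributed storage system keeps a file alive by replacing failed nodes, and every replacement costs network traffic. In the model of Dimakis et al.~\cite{Dimakis}, each of $n$ nodes stores $\alpha$ units and any $k$ nodes determine the file. A replacement node downloads $\beta$ units from each of an arbitrary set of $d\geq k$ helpers. Under \emph{functional repair} it need not store what the failed node stored. The largest possible file size is then $B_k$, where
\begin{equation}\label{eq:cut}
B_j=\sum_{i=0}^{j-1}\min\{\alpha,(d-i)^+\beta\},\qquad x^+=\max\{x,0\}.
\end{equation}

Zhou and Zhang~\cite{ZZ} studied a rack-aware version that tolerates multiple erasures. There are $\bar n$ racks of $u$ nodes, and $k=\bar ku+u_0$ with $0\le u_0<u$. A repair uses $l<u$ nodes of the host rack at no cost, together with any $\bar d<\bar k$ helper racks, each of which sends $\beta$ units per failed node. They obtained the cut-set bound
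\begin{equation}\label{eq:ZZ}
B^*=(\bar kl+\min\{u_0,l\})\alpha+(u-l)\sum_{i=1}^{\bar d}\min\{i\beta,\alpha\}
\end{equation}
and built explicit codes at its minimum-storage and minimum-bandwidth endpoints.

This is typical of the subject. A tradeoff is derived from network coding, which guarantees that codes exist, and explicit codes are then found at the two ends. The rest of the curve cannot in general be reached by exact repair~\cite{Shah,Tian14,Sasidharan}. The basic constructive problem is therefore to reach it by functional repair, deterministically and efficiently. There are two obstacles.

\subsection*{(a) There are exponentially many data collectors.}
A replacement node must be in good position with respect to every set of surviving nodes. Random coefficients achieve this with high probability. The known deterministic methods for general parameters examine the sets one by one.

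\subsection*{(b) The history is unbounded.}
The content of a node depends on all earlier repairs. A method whose cost is polynomial in the size of the information flow graph therefore needs nodes that grow with the number of repairs.

\vspace{6pt}
We overcome both obstacles at an arbitrarily small loss in rate.

\begin{theorem}\label{thm:main}
Let $1\le k\le d<n$, let $\alpha,\beta\geq1$ and $L\geq2$ be integers, and let $0<\varepsilon<1$. There are an integer $\omega$ and a deterministic functional-repair code with the following properties.
\begin{enumerate}
\item The file has at least $(B_k-\varepsilon)\omega$ bits. Each node stores at most $(\alpha+\varepsilon)\omega$ bits, and each helper sends at most $(\beta+\varepsilon)\omega$ bits per repair. These counts include all coding coefficients.
\item Consider any finite or infinite sequence of failures and helper sets in which no node survives more than $L$ repairs. At every time, any $k$ nodes recover the file.
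\item The integer $\omega$ and the time for setup, encoding, each repair and decoding are polynomial in $n,\alpha,\beta,1/\varepsilon$ and $\log L$.
\end{enumerate}
\end{theorem}

The lifetime condition is mild. The choice $L=2^n$ costs only a polynomial factor. A system can also enforce the condition itself, by replacing all nodes through ordinary repairs after every $L-n$ failures. This adds a fraction $n/(L-n)$ of repairs.

\subsection{Related Work}
Explicit exact-repair codes are known at the two endpoints of (\ref{eq:cut})~\cite{RSK,YeBarg}. For $k\geq3$ the exact-repair tradeoff has a nonvanishing gap from (\ref{eq:cut})~\cite{Tian14,Sasidharan}, and for $k=d$ it has recently been determined~\cite{Tian26}. Theorem~\ref{thm:main} therefore has no exact-repair counterpart.

For functional repair, random linear network coding~\cite{Ho} attains (\ref{eq:cut}) with a small probability of failure in each repair. Wu~\cite{Wu} showed that a fixed field suffices for infinitely many repairs, by maintaining a family of rank conditions whose size is exponential in general. Hollmann~\cite{Hollmann} gave explicit small-field codes at all corner points when $k=d=n-1$. Gao and Shum~\cite{GS1,GS2} reached all corner points with uncoded helpers, when $d=n-1$ or when the code selects the helpers. Their field-size bounds are exponential at constant rate. Gao and Hou~\cite{GH} treated multiple failures at minimum storage, with selected helpers, and their repair takes polynomial time when $n-k$ is fixed. To our knowledge, no deterministic polynomial-time construction was known that approaches the whole curve for general $(n,k,d)$.

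Our answer to obstacle (a) is borrowed. Proposition~\ref{prop:hall} is a variant of the matching criterion of Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT,KS}, and its proof uses the folded Wronskian as in~\cite{GK}. Koana and Kumabe~\cite{KK} constructed approximate multilinear representations of gammoids in time polynomial in the size of the graph. Applied to a storage history, such a bound is polynomial in the number of repairs, so obstacle (b) remains. We also use weights as exponents and the union of all minimum-weight matchings, as in~\cite{MVV,FGT}; isolation of shortest paths at doubling scales, as in~\cite{KT,vMP}; and Gabidulin precoding~\cite{Gabidulin}, which was used for storage in~\cite{Rawat}.

\subsection{Contributions}
Our main contribution is a way of making a deterministic network code forget its history. It has three steps.
\begin{itemize}
\item Each replacement node decodes a small part of the file and injects it afresh. We schedule these \emph{renewals} so that every data collector is served by a flow of polynomial length, however long the system has run.
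\item Each arc multiplies its data by a power of a nilpotent variable $t$, so that long flows affect only terms of high order in $t$.
\item The number of vertices within reach of short flows can still be exponential. We choose the powers of $t$ online so that, for every collector, all the cheapest flows together use only polynomially many vertices. The matching criterion is needed only on these vertices.
\end{itemize}
The resulting code does not depend on the repair policy (Theorem~\ref{thm:general}). It also yields the whole curve (\ref{eq:ZZ}) when $u-l$ nodes of a rack are repaired together (Theorem~\ref{thm:rack}).

Section~\ref{sec:cut} sets up the flow graph. Section~\ref{sec:code} presents the code and proves its rank guarantee. Section~\ref{sec:storage} applies it to classical and rack-aware storage, and Section~\ref{sec:concl} concludes.

\section{The flow graph and the cut-set bound}\label{sec:cut}
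We write $[a,b]=\{a,a+1,\dots,b\}$. We use a form of the information flow graph in which every stored or transmitted unit is a vertex.

\begin{definition}\label{def:flow}
A $(B,N,\Lambda)$ \emph{flow graph} is a finite or infinite directed graph whose vertices are $B$ \emph{sources} and the \emph{packets} $1,2,3,\dots$. Every arc enters a packet from a source or from a smaller packet, and the following hold.
\begin{itemize}
\item[(F1)] For each $\tau\geq0$, at most $N-B$ packets in $[1,\tau]$ have an out-neighbor larger than $\tau$.
\item[(F2)] Every arc $x\to v$ between packets has $v-x\le\Lambda$.
\end{itemize}
A nonempty set $S$ of packets is \emph{current} if $\max S-\min S\le\Lambda$. We write $\rho(S)$ for the largest number of vertex-disjoint paths from the sources to $S$.
\end{definition}

A \emph{repair process} generates such a graph as follows. Initially each node stores some packets, each with an arc from every source. In each round some nodes fail, and packets are created one at a time. Each new packet is computed at a \emph{site}, such as a helper node, a helper rack or a replacement node. It has an arc from every packet available at that site, and it is delivered to a replacement node. At the end of the round each replacement node keeps some designated packets.

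For a set $S$ of stored packets, $\rho(S)$ is the smaller of $B$ and the usual minimum cut. We make three assumptions.
\begin{itemize}
\item[(P1)] The sources, the stored packets and the packets created in any one round number at most $N$ in total.
\item[(P2)] No node survives more than $L$ rounds.
\item[(P3)] Each replacement node is in contact with a \emph{recovery set}: a set of surviving nodes whose packets $S$ satisfy $\rho(S)=B$.
\end{itemize}
By (P1) and (P2), we obtain a $(B,N,\Lambda)$ flow graph with $\Lambda=(L+1)N$, and packets that are stored at the same time form a current set.

In the \emph{classical process}, each of the $d$ helpers creates $\beta$ packets from its $\alpha$ stored packets. The replacement node then creates $\alpha$ stored packets from the $d\beta$ packets it received. We need the usual cut calculation in a form that allows partially read nodes.

\begin{proposition}\label{prop:cut}
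In the classical process, let $S$ be a set of stored packets, and let $S_e$ be its part in node $e$. Then
\begin{equation*}
\rho(S)\geq\min\Big\{B,\ \min_J\Big(B_{|J|}+\sum_{e\notin J}|S_e|\Big)\Big\},
\end{equation*}
where $J$ ranges over the sets of nodes that meet $S$. In particular, if $B=B_k$, then any $k$ nodes form a recovery set.
\end{proposition}
\begin{proof}
By Menger's theorem, some set $C$ of $\rho(S)$ vertices meets every path from the sources to $S$. We may assume that $C$ misses a source, since otherwise $|C|\geq B$. Call a vertex \emph{reached} if some path from a source to it avoids $C$. Call a past or present node \emph{dark} if none of its stored packets is reached.

The stored packets of a node all have the same in-neighbors. So if a node $e$ is not dark, each of them is reached or lies in $C$. No packet of $S$ is reached, and hence $S_e\subseteq C$.

Let $J$ be the set of dark nodes that meet $S$. Order all dark nodes by creation time, and consider the one that is preceded by exactly $i<|J|$ others. Either its $\alpha$ stored packets all lie in $C$, or one of them has no reached in-neighbor. In the second case it is not an initial node. At least $d-i$ of its helpers are not dark, and all packets sent to it by those helpers lie in $C$. Thus the node accounts for at least $\min\{\alpha,(d-i)^+\beta\}$ vertices of $C$.

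The vertices counted for different nodes are distinct, which proves the bound. The last assertion follows from $B_j+(k-j)\alpha\geq B_k$ for $j\le k$.
\end{proof}

\section{Explicit construction}\label{sec:code}
The file is divided into $M$ parts, one for each \emph{class} $c\in[0,M-1]$. Every packet carries one block of every class.

\begin{construction}\label{con}
Fix $B,N,\Lambda$ and positive integers $M,Q$. Put
\begin{gather*}
H=8B^2M^2,\qquad K=\lceil\log_2((H+1)\Lambda)\rceil,\qquad W=(K+1)N^2,\\
s=4KH^2N^2,\qquad m=3Qs^2,\qquad P=9QsW.
\end{gather*}
Let $p$ be the least prime with $p\geq3QBKs^2$, and put $D=pmP$. Let $F$ be the smallest field of characteristic two with $|F|>m(p+B)$, and let $\gamma$ be a primitive element of $F$. Let $G$ be a $(B,N,\Lambda)$ flow graph, revealed one packet at a time.
\begin{enumerate}
\item \emph{Schedule the renewals.}
A \emph{dyadic interval} is a set $[a+1,a+2^i]$ with $0\le i\le K$ and $2^i\mid a$. It is an \emph{epoch} if $i=K$. The \emph{depth} of a packet $v$ is the largest number of packets on a path that ends at $v$ and lies in the epoch of $v$. Let $c(v)$ be this depth modulo $M$. Form $G_c$ from $G$ by joining every source to every packet $v$ with $c(v)=c$. It is again a $(B,N,\Lambda)$ flow graph.

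\item \emph{Weight the arcs of each $G_c$.}
Let $I=[a+1,a+2^i]$ be dyadic, and let $z$ be a source or a packet at most $a$. An \emph{$I$-path from $z$} is a path that starts at $z$ and has all its other vertices in $I$; the one-vertex path is allowed. Let $\dist_I(z,x)$ be the least weight of an $I$-path from $z$ to $x$, or $\infty$ if there is none.

When $v$ is revealed, treat its incoming arcs in turn. Give each arc $x\to v$ the least weight $w_c(x,v)\in[W,2W-1]$ that keeps the following condition true for the arcs treated so far:
\begin{equation}\label{eq:iso}
\text{for all dyadic $I\ni v$ and all $z$, the finite numbers }\dist_I(z,x)+w_c(x,v)\text{ are distinct.}
\end{equation}

\item \emph{Label the vertices.}
Let $b_0,\dots,b_{K-1}$ be the binary digits of $v\bmod2^K$. For $j\in[0,p-1]$, put $\lambda_j(v)=(\sum_ib_ij^i)\bmod p$. For every $j$, give the sources the labels $p,\dots,p+B-1$. For labels $\lambda,\lambda'$, define the invertible $m\times m$ matrix
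\begin{equation*}
\Phi(\lambda,\lambda')=\big(\gamma^{(m\lambda+a)(m\lambda'+a')}\big)_{a,a'\in[0,m-1]}.
\end{equation*}

\item \emph{Encode.}
Let $R=F[t]/(t^P)$. Every vertex $v$ carries vectors $\bm y_v^{c,j}\in R^m$. At the sources they are inputs. At a packet they are defined by
\begin{equation}\label{eq:rule}
\Phi(\lambda_j(v),\lambda_j(v))\,\bm y_v^{c,j}=\sum_{x\to v\text{ in }G_c}t^{w_c(x,v)}\,\Phi(\lambda_j(v),\lambda_j(x))\,\bm y_x^{c,j}.
\end{equation}
Regard the block $\bm y_v^c=(\bm y_v^{c,j})_j$ as a vector in $F^D$. Then $\bm y_v^c=\Gamma_v^c\bm X^c$, where $\bm X^c$ lists the $BD$ source coordinates of class $c$ and $\Gamma_v^c\in F^{D\times BD}$.

\item \emph{Precode.}
Let $E$ be an extension of $F$ with basis $\eta_1,\dots,\eta_{BD}$, and put $\kappa=(B-1/Q)D$. Part $c$ of the file is a vector $(f_0,\dots,f_{\kappa-1})\in E^\kappa$. Put $f(T)=\sum_if_iT^{|F|^i}$ and $\bm X^c=(f(\eta_1),\dots,f(\eta_{BD}))$. Apply the $F$-linear rule of step~4 to these $E$-valued coordinates.
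\end{enumerate}
\end{construction}

Step 2 never gets stuck. There are $K+1$ dyadic intervals containing $v$. By (F1), at most $N$ vertices $z$ matter for each of them, and $v$ has at most $N$ in-neighbors. So at most $(K+1)N(N-1)<W$ weights are excluded. By induction on $v$, condition (\ref{eq:iso}) gives
\begin{equation}\label{eq:unique}
\text{if $v\in I$ and $\dist_I(z,v)<\infty$, then the cheapest $I$-path from $z$ to $v$ is unique.}
\end{equation}

The construction is also local. Give $v$ a \emph{header} containing $v\bmod2^K$, its depth, the matrices $\Gamma_v^c$, and the finite values $\dist_I(z,v)$ for all classes and all dyadic $I\ni v$. By (F2), a packet $z$ occurring here is identified by $I$ and $z\bmod2^K$. The header of $v$ and the coefficients in (\ref{eq:rule}) are computable from $v\bmod2^K$ and the headers of the in-neighbors of $v$. Finite fields of characteristic two can be constructed deterministically~\cite{Shoup}. Hence all sizes and running times are polynomial in $N,M,Q$ and $\log(2\Lambda)$.

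\begin{theorem}\label{thm:rank}
For every current set $S$ and every class $c$, the linear map from part $c$ of the file to $(\bm y_v^c)_{v\in S}$ has rank at least $(\rho(S)-1/Q)D$ over $E$. In particular, it is injective if $\rho(S)=B$.
\end{theorem}

The rest of this section proves the theorem. Put $b=\rho(S)$ and assume $b\geq1$. Take $b$ disjoint paths in $G$ from the sources to $S$. Let $\Sigma$ be the set of their starting points, and replace $S$ by the set of their endpoints. Fix $c$ and write $w=w_c$.

A \emph{linkage} is a family of $b$ vertex-disjoint paths in $G_c$ from $\Sigma$ onto $S$. Its weight is the total weight of its arcs. Let $w^*$ be the least weight of a linkage, and call a linkage of weight $w^*$ \emph{optimal}.

\subsection{Optimal linkages are short}
An arc can skip many depths, so a given path may avoid every renewed packet. We show that a long path can always be rerouted.

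\begin{proposition}\label{prop:short}
We have $w^*\le WH$, and every optimal linkage contains at most $H$ packets. All packets of all optimal linkages lie in one interval of at most $2^K$ integers.
\end{proposition}
\begin{proof}
Take a linkage with the fewest packets. Call one of its packets \emph{early} if it is among the first $M$ packets of its path, and \emph{deep} if its depth is at least $M$. There are at most $BM$ early packets.

Let $x_0$ be a deep packet. By the definition of depth, its epoch contains a path $x_{M-1}\to\dots\to x_0$ along which the depth rises by exactly one at each step. Some $x_g$ on this path has $c(x_g)=c$. Let $i\le g$ be the largest index for which $x_i$ belongs to the linkage, and let $\sigma$ be the source of its path. We may replace the portion of that path from $\sigma$ to $x_i$ by
\begin{equation*}
\sigma\to x_g\to x_{g-1}\to\dots\to x_i .
\end{equation*}
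This gives another linkage, and the new portion has at most $M$ packets. By minimality, $x_i$ is early.

So every deep packet has an early packet in the same epoch whose depth is smaller by an amount in $[0,M-1]$. Thus the deep packets occupy at most $BM$ epochs and at most $BM^2$ pairs (epoch, depth). Along a single path these pairs are distinct, so each path has at most $BM^2$ deep packets.

Now consider an epoch strictly between those of the first and last packets of a path. By (F2) and $2^K\geq M\Lambda$, it contains at least $M$ packets of the path, and hence a deep one. The path therefore meets at most $BM+2$ epochs. In each of them it has fewer than $M$ packets that are not deep. Its total number of packets is at most
\begin{equation*}
BM^2+(BM+2)M\le4BM^2.
\end{equation*}

The whole linkage thus has at most $H/2$ packets, and as many arcs. All weights lie in $[W,2W-1]$, so $w^*\le WH$, and an optimal linkage has at most $H$ packets. By (F2) and the fact that $S$ is current, these packets lie in $[\max S-H\Lambda,\max S]$. Finally, $H\Lambda<2^K$.
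\end{proof}

\subsection{Optimal linkages use few packets altogether}
Put $\tau=\max S$. Define a weighted bipartite graph $\mathcal B$ with rows $[1,\tau]$ and columns $\Sigma\cup([1,\tau]\setminus S)$. Row $v$ is joined to column $x$ with weight $w(x,v)$ whenever $x\to v$ is an arc of $G_c$. For $v\notin S$, row $v$ is also joined to column $v$ by a \emph{diagonal} edge of weight zero.

A linkage gives a perfect matching of the same weight: match each of its packets, as a row, to its predecessor, and use diagonal edges elsewhere. Conversely, since $G_c$ is acyclic, the non-diagonal edges of a perfect matching form a linkage.

By Egerv\'ary's duality theorem for minimum-weight bipartite perfect matching~\cite{Schrijver}, there are integers $\varphi_v$ on the rows and $\psi_x$ on the columns such that
\begin{equation}\label{eq:dual}
\varphi_v+\psi_x\le\text{the weight of }(v,x)\quad\text{for every edge},\qquad\sum_v\varphi_v+\sum_x\psi_x=w^*.
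\end{equation}
Call an edge \emph{tight} if equality holds for it. A perfect matching corresponds to an optimal linkage exactly when all its edges are tight.

\begin{proposition}\label{prop:support}
The set $Z$ of packets that belong to at least one optimal linkage has $|Z|\le s$.
\end{proposition}
\begin{proof}
Fix one optimal linkage and let $V$ be its set of packets. Then $S\subseteq V$ and $|V|\le H$. For $x\in[1,\tau]\setminus V$, the diagonal edge at $x$ is tight, so
\begin{equation}\label{eq:zero}
\varphi_x+\psi_x=0.
\end{equation}

Cover $Z\setminus V$ by the maximal dyadic intervals that are disjoint from $V$ and meet $Z$. At most two of them are epochs, by Proposition~\ref{prop:short}. Each of the others is one half of a dyadic interval that meets $V$, while its other half contains a point of $V$. Each point of $V$ accounts for at most $K$ such intervals. The cover therefore has at most $KH+2$ members.

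Let $I$ be one of them, and suppose that a path of some optimal linkage meets $I$. Its vertices in $I$ are consecutive on the path. Let $z$ be the vertex just before them, and let $v$ be the last of them. Consider any $I$-path from $z$ to $v$. Its arcs are edges of $\mathcal B$, because $I\cap S=\emptyset$. Summing (\ref{eq:dual}) along it and using (\ref{eq:zero}) at its internal vertices shows that its weight is at least $\psi_z+\varphi_v$. The segment of the optimal linkage has exactly this weight, since its edges are tight. By (\ref{eq:unique}), that segment is determined by $z$ and $v$.

The vertex $z$ precedes $I$ and has an out-neighbor in $I$. The packet $v$ is not in $S$, so it has an out-neighbor beyond $I$. By (F1), there are at most $N$ choices for each of $z$ and $v$. Each segment has at most $H$ packets. Hence
\begin{equation*}
|Z|\le H+(KH+2)N^2H\le s.\qedhere
\end{equation*}
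\end{proof}

\subsection{The rank of a patterned Vandermonde matrix}
The next proposition is the variant of the criterion in~\cite{CGGRT,KS} that we need.

\begin{proposition}\label{prop:hall}
Consider a bipartite graph with $g$ rows, $g$ columns and a perfect matching. Give the rows distinct labels in $[0,p+B-1]$, and likewise the columns. Form the $gm\times gm$ matrix with block $\Phi(\lambda,\lambda')$ at each edge whose ends are labeled $\lambda,\lambda'$, and zero blocks elsewhere. Its corank is at most $g(g-1)$.
\end{proposition}
\begin{proof}
Extend each block row by letting $a$ range over $[0,m+g-2]$ in the definition of $\Phi$. This adds $g(g-1)$ scalar rows, so it suffices to show that the extended matrix is injective.

Identify the part of a kernel vector in column $\lambda'$ with a polynomial $f_{\lambda'}(T)$ whose monomials have degrees in $[m\lambda',m\lambda'+m-1]$. Row $\lambda$ then says that the sum of the $f_{\lambda'}$ over its neighbors vanishes at $\gamma^{m\lambda+a}$ for all $a\in[0,m+g-2]$.

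Suppose that the set $J$ of columns with $f_{\lambda'}\neq0$ has size $r\geq1$, and put
\begin{equation*}
\Delta(T)=\det\big(f_{\lambda'}(\gamma^iT)\big)_{i\in[0,r-1],\,\lambda'\in J}.
\end{equation*}
The degrees of these $r$ polynomials are distinct and smaller than the order of $\gamma$. The top coefficient of $\Delta$ is therefore a nonzero multiple of a Vandermonde determinant, and $\Delta\ne0$. After removing the factor $T^{m\lambda'}$ from each column, we see that $\Delta$ has at most $r(m-1)$ nonzero roots.

On the other hand, the perfect matching provides $r$ different rows adjacent to $J$. For each such row $\lambda$ and each $a\in[0,m-1]$, a nonempty sum of columns of the displayed matrix vanishes at $T=\gamma^{m\lambda+a}$. This gives $rm$ distinct nonzero roots of $\Delta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}
We first work over $F$, before precoding, and set the sources outside $\Sigma$ to zero. For $j\in[0,p-1]$, let $\nu_j$ be the $F$-dimension of the kernel of the map
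\begin{equation*}
(\bm y_\sigma^{c,j})_{\sigma\in\Sigma}\longmapsto(\bm y_v^{c,j})_{v\in S}.
\end{equation*}
Call $j$ \emph{good} if $\lambda_j$ is injective on $Z$. The packets of $Z$ are distinct modulo $2^K$, by Proposition~\ref{prop:short}. The labels of two of them are values of distinct polynomials of degree less than $K$ over $\mathbb F_p$. By Proposition~\ref{prop:support}, at most $Ks^2$ values of $j$ are therefore not good.

Fix a good $j$. Write the equations (\ref{eq:rule}) for $v\in[1,\tau]$, with $\bm y_v^{c,j}=0$ for $v\in S$. Their coefficient matrix $A(t)$ is square and has the block pattern of $\mathcal B$. At an edge $(v,x)$ of weight $e$, its block is $t^e\Phi(\lambda_j(v),\lambda_j(x))$. The inputs determine all other unknowns, so $\nu_j$ is the $F$-dimension of the kernel of $A(t)$ over $R$.

Regard $A(t)$ as a matrix over $F[t]$. Multiply block row $v$ by $t^{-\varphi_v}$ and block column $x$ by $t^{-\psi_x}$. By (\ref{eq:dual}), the result $A'(t)$ has polynomial entries. The matrix $A'(0)$ has $\Phi$-blocks at the tight edges and zeros elsewhere.

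\vspace{4pt}
{\it Claim 1. One can delete $\chi\le s^2$ scalar rows and $\chi$ scalar columns from $A'(0)$ to leave a nonsingular matrix. The deleted rows and columns can be paired so that, for each pair, the block row $v$ and block column $x$ satisfy $\varphi_v+\psi_x\geq-2sW$.}

Proof of Claim 1. Fix a tight perfect matching $\mu$. Draw an arrow from row $v$ to another row $v'$ when $(v,\mu(v'))$ is tight. Order the strongly connected components topologically, and group column $\mu(v)$ with row $v$. This makes $A'(0)$ block triangular. A component with one row contributes a single invertible $\Phi$-block.

In a larger component, every row $v$ lies on a directed cycle. Switching $\mu$ along that cycle gives a second tight perfect matching, in which both $v$ and $\mu(v)$ have new partners. Each of these two vertices is thus covered by a non-diagonal edge of some tight perfect matching. Hence $v\in Z$ and $\mu(v)\in Z\cup\Sigma$.

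The sizes $g_1,g_2,\dots$ of the larger components therefore sum to at most $s$. Since $j$ is good, Proposition~\ref{prop:hall} applies to each of them. In the $i$-th one, keep a maximal nonsingular square submatrix, and pair the at most $g_i^2$ deleted rows with the deleted columns. The remaining matrix is block triangular and nonsingular, and $\chi\le\sum_ig_i^2\le s^2$.

A row $v$ and a column $x$ of one component are joined by a path of at most $2s-1$ tight edges. The number $\varphi_v+\psi_x$ is the alternating sum of their weights, so it is at least $-2sW$. This proves the claim.

\vspace{4pt}
{\it Claim 2. If $j$ is good, then $\nu_j\le3msW+s^2P$.}

Proof of Claim 2. Consider the minor of $A(t)$ on the rows and columns kept in Claim~1. The corresponding minor of $A'(t)$ has a nonzero constant term. So the order in $t$ of the minor of $A(t)$ is the sum of the potentials of the scalar rows and columns that were kept. By (\ref{eq:dual}), Claim~1 and Proposition~\ref{prop:short}, this sum is at most
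\begin{equation*}
mw^*+2sW\chi\le mWH+2s^3W\le3msW.
\end{equation*}
Let $t^{e_1},t^{e_2},\dots$ be the diagonal entries of the Smith form of $A(t)$ over $F[[t]]$, with $e_1\le e_2\le\cdots$ and $t^\infty=0$. Then $\nu_j=\sum_i\min\{e_i,P\}$. The sum of all but the last $\chi$ exponents is the least order of a minor of the size just considered. It is thus at most $3msW$, and the claim follows.

\vspace{4pt}
For the other values of $j$, use $\nu_j\le BmP$. By the choice of $P$, $m$ and $p$,
\begin{equation*}
\sum_j\nu_j\le 3pmsW+ps^2P+Ks^2BmP\le\frac{D}{3Q}+\frac{D}{3Q}+\frac{D}{3Q}=\frac DQ .
\end{equation*}
The matrices $\Gamma_v^c$, $v\in S$, therefore have joint rank $r\geq(b-1/Q)D$ over $F$.

After precoding, each coordinate of $\bm y_v^c$ is a value of the $F$-linear polynomial $f$. The evaluation points arising from $S$ span an $F$-space of dimension $r$. The associated Moore matrix with $\kappa$ columns has rank $\min\{r,\kappa\}$ over $E$~\cite{Gabidulin}. This is at least $(b-1/Q)D$, which proves Theorem~\ref{thm:rank}.\hfill$\square$

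\section{Regenerating codes from the construction}\label{sec:storage}
\subsection{Repair under an arbitrary policy}
The graphs $G_c$ contain arcs from the sources that do not exist in the storage system. A replacement node simulates them by decoding a few classes.

\begin{theorem}\label{thm:general}
Given $B,N$, $L\geq2$ and $0<\varepsilon<1$, there are an integer $\omega$ and a deterministic code with the following properties for every repair process satisfying (P1)--(P3).
\begin{enumerate}
\item The file has at least $(B-\varepsilon)\omega$ bits, and each packet has $\omega$ bits.
\item Besides its packets, each node stores at most $\varepsilon\omega$ bits. Besides the packets of the process, each replacement node exchanges at most $\varepsilon\omega$ bits in total, with its recovery set and with the sites that send it packets.
\item At every time, every set $S$ of stored packets with $\rho(S)=B$ determines the file.
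\item The integer $\omega$ and all running times are polynomial in $N$, $1/\varepsilon$ and $\log L$.
\end{enumerate}
The only state shared by the nodes is a counter of $O(\log(NL/\varepsilon))$ bits.
\end{theorem}
\begin{proof}
Use Construction~\ref{con} with $\Lambda=(L+1)N$, $Q=\lceil1/\varepsilon\rceil$ and $M=\lceil2N^2/\varepsilon\rceil$. A packet has $MD$ elements of $E$, and the file has $(B-1/Q)MD$. The shared counter is the number of packets created, modulo $2^K$. The initial packets are computed directly from the file. A later packet $v$ is created in three steps.
\begin{enumerate}
\item Its site computes the header of $v$ and evaluates (\ref{eq:rule}), omitting the terms that come from sources. Such terms occur only in the class $c(v)$. The site delivers the result to the replacement node.
\item The replacement node downloads the headers and the blocks of class $c(v)$ from its recovery set. By Theorem~\ref{thm:rank}, it can solve a linear system for part $c(v)$ of the file.
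\item The replacement node computes the omitted terms and adds them.
\end{enumerate}
By induction, every packet has exactly the content prescribed by Construction~\ref{con}. Theorem~\ref{thm:rank} then gives property~3, with decoding by Gaussian elimination.

In one round, step 2 involves at most $N$ classes, with at most $N$ blocks from each. This is at most $N^2D\le\varepsilon MD/2$ elements of $E$. Finally, encode polynomially many independent stripes with the same headers, and let $\omega$ be the number of bits in a packet over all stripes. With enough stripes, all headers and requests stored or exchanged in a round take at most $\varepsilon\omega/2$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the classical process with $B=B_k$ and $N=B+(n+1)\alpha+d\beta$. By Proposition~\ref{prop:cut}, any $k$ of the $d$ helpers form a recovery set, and every collector of $k$ nodes has $\rho=B$.
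\end{proof}

\begin{remark}
Theorem~\ref{thm:general} does not require the policy to be known in advance. Capacities and the number of helpers may vary between rounds, and replacement nodes may exchange packets. In particular, it covers joint repair of failures in different racks, a direction raised in~\cite{ZZ}, whenever each replacement node is in contact with $k$ surviving nodes. We do not evaluate the minimum cut of each policy. The theorem shows that, whatever its value, one deterministic code approaches it.
\end{remark}

\subsection{Rack-aware codes with few helper racks}
When $\bar d<\bar k$, the helpers of a repair need not hold the whole file, so (P3) may fail. Following the idea of a rack-level code in~\cite{ZZ}, we apply our construction only to the part of the file that crosses racks.

Put $h=u-l$. We consider \emph{lazy repair}: $h$ nodes of one rack are replaced together, using the other $l$ nodes and $h\beta$ units from each of any $\bar d$ other racks. For $l=u-1$ this is ordinary single-node repair.

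The upper bound (\ref{eq:ZZ}) remains valid for lazy repair. Indeed, repair distinct racks in turn, each with as many of the earlier ones among its helpers as possible. Read the first $\bar k$ racks and $u_0$ nodes of the next, taking local helpers first. Given the earlier racks, the full rack with index $i\geq0$ contributes at most $l\alpha+h\min\{\alpha,(\bar d-i)^+\beta\}$. The partial rack contributes at most $\min\{u_0,l\}\alpha$.

\begin{theorem}\label{thm:rack}
Let $1\le\bar d<\bar k$ and $0\le l<u$, let $\alpha,\beta\geq1$ and $L\geq2$ be integers, and let $0<\varepsilon<1$. There is a deterministic code for lazy repair with a file of at least $(B^*-\varepsilon)\omega$ bits, nodes of at most $(\alpha+\varepsilon)\omega$ bits, and at most $(h\beta+\varepsilon)\omega$ bits sent by each helper rack. Any $k$ nodes recover the file at every time, provided that no rack goes more than $L$ consecutive rounds without a repair. The integer $\omega$ and all running times are polynomial in $n=\bar nu$, $\alpha$, $\beta$, $1/\varepsilon$ and $\log L$.
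\end{theorem}
\begin{proof}
Run the classical process on the racks, with parameters $(\bar n,\bar d,\bar d)$, storage $h\alpha$ and download $h\beta$. Let $B'_j$ denote (\ref{eq:cut}) for these parameters, and use $B'=B'_{\bar d}$ sources. Then
\begin{equation*}
B^*=(\bar kl+\min\{u_0,l\})\alpha+B'.
\end{equation*}
Take the code in the proof of Theorem~\ref{thm:general}, with one stripe and $N\geq n$, and put $\omega_0=MD$. Denote its file by $\bm X$. Divide the content of rack $e$ into groups $\bm s_{e,1},\dots,\bm s_{e,h}$ of $\alpha$ packets each.

Extend scalars from $E$ to a field $E'=E(\theta)$ of degree $hk\alpha\omega_0+1$ over $E$. Give rack $e$ further free vectors $\bm a_{e,0},\dots,\bm a_{e,l-1}$ of length $\alpha\omega_0$. Fix distinct $\zeta_0,\dots,\zeta_{u-1}\in F$. Node $g$ of rack $e$ stores $\bm f_e(\zeta_g)$, where
\begin{equation*}
\bm f_e(T)=\sum_{i=0}^{l-1}\bm a_{e,i}T^i+\sum_{j=1}^h\theta^j\bm s_{e,j}T^{l-1+j}.
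\end{equation*}

\emph{Repair.} A helper rack interpolates its polynomial and so obtains its rack-level content. The host rack $e$ carries out the rack-level repair and obtains new groups $\bm s_{e,j}$. It then chooses the unique new vectors $\bm a_{e,i}$ for which $\bm f_e$ keeps its values at the $l$ local helpers. These differ from the old vectors by a linear function of $\bm X$. Hence the vector $\bm Y=(\bm X,(\bm a_{e,i})_{e,i})$ is always an invertible linear image of its initial value $\bm Y_0$.

\emph{Rank of $k$ nodes.} Suppose that $n_e$ nodes are read in rack $e$. They determine the remainder of $\bm f_e$ modulo a monic polynomial of degree $n_e$ over $F$. For $i<n_e$, the coefficient of $T^i$ in this remainder is that of $\bm f_e$, plus an $F$-combination of the coefficients of degree at least $n_e$. For $1\le j\le n_e-l$, divide the coefficient of $T^{l-1+j}$ by $\theta^j$.

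As functions of $\bm Y$, the resulting $k\alpha\omega_0$ coordinates have a coefficient matrix whose entries are polynomials in $\theta$ over $E$, of degree at most $h$. Its minors have degree less than $[E':E]$. Its rank is therefore at least the rank obtained by formally setting $\theta=0$.

At $\theta=0$, rack $e$ supplies $\min\{n_e,l\}\alpha\omega_0$ independent combinations of its free vectors. It also supplies the groups $\bm s_{e,j}$ with $j\le n_e-l$. Let $S$ be the set of all packets in these groups. By Theorem~\ref{thm:rank}, the rank is at least $(\rho'-1/Q)\omega_0$, where
\begin{equation*}
\rho'=\alpha\sum_e\min\{n_e,l\}+\rho(S)
\end{equation*}
and $\rho(\emptyset)=0$.

We claim that $\rho'\geq B^*$. Since $n_e\le u$ and $\sum_en_e=k$, concavity gives $\sum_e\min\{n_e,l\}\geq\bar kl+\min\{u_0,l\}$. This settles the case $\rho(S)=B'$. Otherwise, Proposition~\ref{prop:cut} provides a set $J$ of $j<\bar d$ racks with
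\begin{equation*}
\rho(S)\geq B'_j+\alpha\sum_{e\notin J}(n_e-l)^+ .
\end{equation*}
Using $B'_{i+1}-B'_i\le h\alpha$ and $k-\bar dh\geq\bar kl+u_0$, we obtain
\begin{equation*}
\rho'\geq k\alpha-jh\alpha+B'_j\geq(k-\bar dh)\alpha+B'\geq B^* .
\end{equation*}

\emph{Reconstruction.} Any $k$ nodes thus have rank at least $(B^*-1/Q)\omega_0$ as functions of $\bm Y_0$. Choose $\bm Y_0$ to be a Gabidulin codeword of this dimension, over an extension of $E'$ whose degree is the length of $\bm Y_0$. All the operations above are $E'$-linear, so any $k$ nodes decode, as at the end of Section~\ref{sec:code}. Each node also keeps its coding matrix with respect to $\bm Y_0$ and the current rack-level headers of its rack. Polynomially many stripes make these negligible, as before.
\end{proof}

\begin{example}
Take the system considered in~\cite{ZZ}, with $\bar n=30$, $u=5$, $k=144$, $\bar d=8$ and $l=3$. The two endpoints of (\ref{eq:ZZ}) have $(\beta,B^*)=(\alpha,103\alpha)$ and $(\alpha/8,96\alpha)$. At $\beta=\alpha/4$, space sharing between the two endpoint codes stores $97\alpha$. Under lazy repair, Theorem~\ref{thm:rack} approaches the optimum $B^*=100\alpha$.
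\end{example}

\section{Conclusion}\label{sec:concl}
Every point of the cut-set tradeoff can be approached by a deterministic polynomial-time regenerating code, with arbitrary helpers and through infinitely many repairs. Node lifetimes affect the cost only through their logarithm. The same method applies to general repair policies and to lazy rack-aware repair from few helper racks.

The result has limits. The polynomials have large degree, so the codes are not practical as they stand. We do not know how to attain the bound with $\varepsilon=0$, or to drop the lifetime condition, in deterministic polynomial time. For $\bar d<\bar k$, we also leave open the repair of fewer than $u-l$ nodes at proportionally smaller bandwidth without contacting further racks.

\end{document}
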